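\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Fq{{\mathbb F}_q}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\ka{\kappa}
\def\om{\omega}
\def\OF{{\mathcal O}}
\def\PF{\varpi}
\def\p{{\mathfrak p}}
\def\X{{\mathfrak X}}
\def\one{{\bf 1}}
\def\St{{\rm St}}
\def\ub{\bar u}
\def\dx{d^{\times}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Test vectors for trilinear forms, given three arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$, where $p=2$ is allowed. Write $\OF$ for its integers, $\p=\PF\OF$ for the
maximal ideal and $\Fq$ for the residue field. We consider three irreducible admissible infinite
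dimensional representations $(\pi_j,V_j)$ of $G={\rm GL}_2(F)$, with conductors $n_j$, new vectors $v_j$
and central characters $\om_j$. We always assume that $\om_1\om_2\om_3=1$, and we let $G$ act diagonally on
$V=V_1\otimes V_2\otimes V_3$.

\begin{theo}\label{prasad} (Prasad, \cite{P1} and \cite{P2})
The space ${\rm Hom}_G(V,\C)$ has dimension one if the root number of the triple product is $1$, and
is zero otherwise. It is zero exactly when the $\pi_j$'s are discrete series whose Jacquet-Langlands
transfers to the quaternion division algebra carry a non-zero invariant trilinear form.
\end{theo}

Let $\ell$ span ${\rm Hom}_G(V,\C)$. A {\it test vector} is a vector $f\in V$ with $\ell(f)\neq0$. The tensor
$v_1\otimes v_2\otimes v_3$ is a test vector when the three representations are unramified \cite{P1}, and also when
they are unramified twists of the Steinberg representation $\St$ and $\ell\neq 0$ \cite{GP}. In general the new
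vectors have to be moved, as Gross and Prasad proposed in \cite{GP}. Put
$\ga=\left(\begin{smallmatrix}\PF&0\\0&1\end{smallmatrix}\right)$.

\begin{theo}\label{nyssen} (Nyssen, Theorem 5 of \cite{N})
If $n_1=n_2=0$ and $n_3\geq1$, then $\ga^{-n_3}v_1\otimes v_2\otimes v_3$ is a test vector.
\end{theo}

To {\it twist the triple} is to replace each $\pi_j$ by $\pi_j\otimes\eta_j$, with $\eta_1\eta_2\eta_3=1$.
This changes neither $V$ nor $\ell$. A representation is {\it minimal} if none of its twists has a smaller
conductor. Following \cite{DN}, a triple is minimal if its non-supercuspidal members are minimal, or if it has no
supercuspidal member and $n_1+n_2+n_3$ cannot be lowered by twisting. Every triple has a minimal twist.

\begin{theo}\label{dn} (Dimitrov and Nyssen, main theorem of \cite{DN})
Suppose that the triple is minimal, that $\ell\neq0$ and that $n_3\geq n_1,n_2$. Suppose that some $\pi_j$ is
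not supercuspidal, and that it is a ramified principal series if the other two are supercuspidal of equal
conductor. Then $\ga^{n_1-n_3}v_1\otimes v_2\otimes v_3$ is a test vector.
\end{theo}

Two families of triples escape this theorem. The first consists of three supercuspidal representations,
and is stated as an open question in \cite{DN}. The second consists of two supercuspidal representations
of equal conductor, together with an unramified or special one.

Later progress was driven by subconvexity, where one needs the size of the local integral in Ichino's
formula \cite{I}. Hu \cite{H1} evaluates this integral on translates of new vectors when one conductor is at least twice the other two,
and bounds it from above in \cite{H2} when the two largest conductors are equal. Hu, Michel and Nelson \cite{HMN}
treat unitary representations with trivial central characters, one of which is unramified. They found that the
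power of $\ga$ should be read from a Rankin-Selberg conductor, and we will use this idea.

\bigskip
This paper deals with all triples. Theorem \ref{all} says that, whenever $\ell\neq0$, a twist of the triple has a test vector
$\ga^{-i}v_1\otimes v_2\otimes v_3$, with an explicit $i$. It rests on more precise results.

$\centerdot$ If one conductor exceeds the other two, Theorem \ref{unequal} extends Theorem \ref{nyssen} with no
twist and no further hypothesis, and lists the exceptions exactly.

$\centerdot$ If the two largest conductors are equal, Theorems \ref{small}, \ref{off} and \ref{centre} cover the two
missing families. Passing to minimal representations is enough, except for three supercuspidal representations in
a position that we call {\it centred}. There, one more twist may be needed.

$\centerdot$ This last twist cannot be avoided. Theorem \ref{nogo} shows that, for some fields, no choice of
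translates $g_1v_1\otimes g_2v_2\otimes g_3v_3$ depending only on the $n_j$'s works for all minimal triples.

We do not have a closed formula for the last twist in general. We locate it in an explicit finite set,
which Theorem \ref{explicit} reduces to two elements under a condition on root numbers.

\bigskip
The method is to compute the integral of matrix coefficients on the open Bruhat cell, using one Kirillov
model for the upper unipotent subgroup and another for the lower one. Each model produces a Jacobi sum.
For well chosen vectors the two sums are almost never both non-zero, and the integral collapses. The
classification of supercuspidal representations plays no role in this computation, which is why $p=2$ needs no separate treatment.

\section{Statement of the results}

\subsection{About characters and exponents}

Let $Z$ be the centre of $G$, let $K={\rm GL}_2(\OF)$, and put
$$a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
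\ub(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad w_r=\begin{pmatrix}0&1\\ \PF^r&0\end{pmatrix}.$$
Fix an additive character $\psi$ of conductor $\OF$. The Haar measures $dx$, $\dx y$ and $dg$ give volume $1$ to
$\OF$, $\OF^\times$ and $Z\backslash ZK$. We write $\zeta(s)=(1-q^{-s})^{-1}$, and $c(\cdot)$ for the exponent of a conductor.
Let $U^0=\OF^\times$ and $U^r=1+\p^r$ for $r\geq1$. Let $\X$ be the group of characters of $F^\times$ trivial on $\PF$, and
$\X_r$ the finite subgroup of those which are also trivial on $U^r$.

We denote normalised induction from the upper Borel subgroup by $\Ind(\mu,\mu')$. A character $\mu$ is an
{\it exponent} of $\pi$ if $\pi$ embeds in some $\Ind(\mu,\mu')$. An irreducible $\Ind(\mu,\mu')$ has the exponents $\mu$ and $\mu'$,
the representation $\St\otimes\eta$ has the exponent $\eta|\cdot|^{1/2}$, and a supercuspidal representation has none.

\subsection{New vectors and the Kirillov model}\label{nv}

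Let $\pi$ be irreducible, admissible and infinite dimensional, with conductor $n$ and central character $\om$.
Its new vector $v$ is fixed by the elements of $K$ whose bottom row is congruent to $(0,1)$ modulo $\p^n$.
This is the convention of \cite{DN}; it agrees with that of \cite{N} when $\om$ is unramified.

For a vector $v'$ with $\psi$-Whittaker function $W_{v'}$, put $\ka v'(y)=W_{v'}(a(y))$. The following facts can be found
in \cite{JL}, \cite{C1} and \cite{S}. The map $\ka$ is injective. Its image contains $C_c^\infty(F^\times)$, with equality if
$\pi$ is supercuspidal. The function $\ka v$ is $\OF^\times$-invariant and supported in $\OF$, and we normalise it by $\ka v(1)=1$.
If $L(s,\pi)=1$, then $\ka v=\one_{\OF^\times}$. This is the case as soon as $n\geq2$ and $c(\om)<n$.

For $\chi\in\X$, define the vector $v^\chi$ by
$$\ka v^\chi=\chi^{-1}\one_{\OF^\times}.$$
It is the new vector of $\pi\otimes\chi$ whenever $L(s,\pi\otimes\chi)=1$.

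We say that $\pi$ has {\it type} (S) if $n\geq2$ and $2c(\om)\leq n$. All supercuspidal representations have type (S), and so do all
representations with $n\geq2$ and $\om$ unramified. If $\pi$ has type (S), then $L(s,\pi)=1$ and
\begin{equation}\label{twist}
c(\pi\otimes\chi)\leq\max\bigl(n,2c(\chi)\bigr).
\end{equation}
If moreover $2c(\chi)\neq n$, or if $\pi$ is minimal supercuspidal, then equality holds in (\ref{twist}) and $L(s,\pi\otimes\chi)=1$.
For supercuspidal representations these facts are in Proposition 3.4 of \cite{T}. The other representations of type (S) embed in
$\Ind(\mu,\mu')$ with $c(\mu)=c(\mu')=n/2$, and for them the facts are clear.

When $\pi$ is unitary we use the invariant inner product $\int\ka v'\,\overline{\ka v''}\,\dx y$.
If the three $\pi_j$'s are tempered, the integral
$$I(f)=\int_{Z\backslash G}\langle gf,f\rangle\,dg\qquad(f\in V)$$
converges absolutely (Lemma 2.1 of \cite{I}). It is a non-zero constant multiple of $|\ell(f)|^2$, by Theorem \ref{prasad} and
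Theorem 6.4.1 of \cite{SV}. So $f$ is a test vector if and only if $I(f)\neq0$. A triple of discrete series becomes tempered after an unramified
twist, and such a twist does not move the new lines.

\subsection{The main results}

From now on,
$$f_i=\ga^{-i}v_1\otimes v_2\otimes v_3\qquad{\rm and}\qquad c=c(\pi_2\times\pi_3),$$
where $c(\pi_2\times\pi_3)$ is the Rankin-Selberg conductor.

\begin{theo}\label{all}
Suppose that $\ell\neq0$. The triple can be twisted and renumbered so that $n_1\leq n_2\leq n_3$ and $f_i$ is a test vector, where
$$i=n_3-\tfrac12\max(c,\,n_1+n_3)$$
if $\pi_2$ and $\pi_3$ are supercuspidal of equal conductor and $\pi_1$ is not a ramified principal series, and
$i=n_3-n_1$ in all other cases.
\end{theo}

The first ingredient is the direct extension of Theorem \ref{nyssen}.

\begin{theo}\label{unequal}
Suppose that $n_3>\max(n_1,n_2)$, and put
$$f=\ga^{n_1-n_3}v_1\otimes v_2\otimes v_3,\qquad f'=v_1\otimes\ga^{n_2-n_3}v_2\otimes v_3.$$

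(i) The vector $f$ fails to be a test vector if and only if the $\pi_j$'s have exponents $\mu_j$ with
$$\mu_1\mu_2\mu_3=|\cdot|^{-1/2}\qquad{\rm and}\qquad c(\mu_1)<c(\mu_2).$$
In particular, $f$ is a test vector as soon as one of the $\pi_j$'s is supercuspidal.

(ii) At least one of $f$ and $f'$ is a test vector.

(iii) If the $\pi_j$'s are tempered and $n_3\geq2$, then $I(f)=\zeta(1)\zeta(2)q^{-n_3}$.
\end{theo}

In the next four theorems we assume that $n_1\leq n_2=n_3=n$, and we put $m=\lfloor n/2\rfloor$.

\begin{theo}\label{small}
Let $\pi_2$ and $\pi_3$ be minimal supercuspidal, and let $\pi_1$ be unramified or an unramified twist of $\St$.
If $\ell\neq0$, then $c$ is even, $c\geq n+n_1$, and $f_{n-c/2}$ is a test vector.
\end{theo}

\begin{theo}\label{off}
Let the $\pi_j$'s be tempered of type (S), for instance unitary supercuspidal.

(i) If $c>n+n_1$, then $c$ is even. For $i=n-c/2$ and for $i=c/2-n_1$, the vector $f_i$ is a test vector, and
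$$I(f_i)=\zeta(1)\zeta(2)\,q^{-c/2}.$$

(ii) Apart from the vectors in (i), no $f_i$ with $2i\neq n-n_1$ is a test vector.
\end{theo}

On the tree of $G$, the vector $\ga^{-i}v_1$ is attached to the segment $[i,i+n_1]$, and $v_2$, $v_3$ to the segment $[0,n]$.
The equation $2i=n-n_1$ says that these segments have the same midpoint. For this reason we call the triple {\it centred} when $c\leq n+n_1$.

\begin{theo}\label{centre}
Let the $\pi_j$'s be minimal supercuspidal, with $c\leq n+n_1$ and $\ell\neq0$. Then $k=(n-n_1)/2$ is an integer.
Let $\theta_1,\dots,\theta_N$ be representatives of $\X_m/\X_k$, so that $N\leq q^{\lfloor n_1/2\rfloor}$.

(i) For some $\theta$ among them, $\ga^{-k}v_1\otimes v_2^{\theta}\otimes v_3^{\theta^{-1}}$ is a test vector.
This is the vector $f_k$ of the triple $(\pi_1,\pi_2\otimes\theta,\pi_3\otimes\theta^{-1})$, which has the same $n_j$'s and the same $c$.

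(ii) For any transcendental number $z$, the following pure tensor is a test vector:
$$\ga^{-k}v_1\otimes\Bigl(\sum_{h=1}^N v_2^{\theta_h}\Bigr)\otimes\Bigl(\sum_{h=1}^N z^h\,v_3^{\theta_h^{-1}}\Bigr).$$
\end{theo}

Part (ii) is a formal consequence of (i). Its interest is that it gives a single vector, whose Kirillov functions depend only on $n_1$ and $n$.

If $\pi_j$ has type (S) and $n_j\geq3$, wild inertia fixes no non-zero vector of its Langlands parameter.
By the twisting formula of \cite{DH}, there is then an element $\delta_j\in\Fq^\times$ such that
\begin{equation}\label{delta}
\eps(\tfrac12,\pi_j\otimes\eta,\psi)=\eta(\delta_j)^{-1}\,\eps(\tfrac12,\pi_j,\psi)\qquad\hbox{for all }\eta\in\X_1 .
\end{equation}
For $y\in\Fq^\times$, let $v_j[y]$ be the vector with $\ka v_j[y]=\one_{yU^1}$.

\begin{theo}\label{explicit}
Let the $\pi_j$'s be tempered of type (S), with $n_1=n\geq3$, and put
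$$Q(T)=\delta_3T^2+(\delta_1-\delta_2+\delta_3)T+\delta_1 .$$

(i) If $Q$ has no root in $\Fq$, then $v_1\otimes v_2\otimes v_3$ is not a test vector.

(ii) If $Q$ has two distinct roots $t,t'$ in $\Fq$, then $v_1[t]\otimes v_2\otimes v_3[1]$ is a test vector.
If $\eta$ generates $\X_1$, at least one of $v_1\otimes v_2\otimes v_3$ and $v_1\otimes v_2^\eta\otimes v_3^{\eta^{-1}}$ is a test vector too.
\end{theo}

One would like to remove the twist from Theorem \ref{centre}, if necessary by allowing non-diagonal translates that depend only on the
conductors. This is impossible. Call a triple {\it simple} if the $\pi_j$'s have conductor $3$ and trivial central character, and $\ell\neq0$.
Its members are then minimal supercuspidal.

\begin{theo}\label{nogo}
(i) If $q\geq4$, there is a simple triple for which no vector $\ga^{i_1}v_1\otimes\ga^{i_2}v_2\otimes\ga^{i_3}v_3$ is a test vector.

(ii) Suppose that $q\geq8$ is not prime. For all $g_1,g_2,g_3\in G$, there is a simple triple for which
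$g_1v_1\otimes g_2v_2\otimes g_3v_3$ is not a test vector.
\end{theo}

\section{Going across the open Bruhat cell}

\subsection{The opposite Kirillov model}

Let $\pi$ be as in Section \ref{nv}. Put $\ka'v'(y)=C\,W_{v'}(w_0a(y)^{-1})$, with a constant $C\neq0$ to be chosen. Then
\begin{align*}
\ka(u(x)v')(y)&=\psi(xy)\,\ka v'(y), & \ka(a(t)v')(y)&=\ka v'(ty),\\
\ka'(\ub(x)v')(y)&=\psi(xy)\,\ka'v'(y), & \ka'(a(t)v')(y)&=\ka'v'(y/t).
\end{align*}
Thus $\ka'$ is the Kirillov model, relative to $\psi^{-1}$, of the representation $g\mapsto\pi({}^tg^{-1})$. This representation is isomorphic to the
contragredient $\widetilde\pi$, and its new vector is $\ga^nv$. Hence $\ka'v$ is $\OF^\times$-invariant and supported in $\p^{-n}$, and we can
choose $C$ so that $\ka'v(\PF^{-n})=1$.

If $\pi$ is unitary, then $\ka'(\ga^nv)=\overline{\ka v}$. The invariant inner products defined by $\ka$ and $\ka'$ therefore agree on $v$,
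so they are equal.

When $L(s,\pi)=L(s,\pi\otimes\chi)=1$, the local functional equation of \cite{JL} reads
\begin{equation}\label{dual}
\ka'v^\chi=\eps(\chi)\,\chi\,\one_{\PF^{-c(\pi\otimes\chi)}\OF^\times},\qquad{\rm where}\qquad
\eps(\chi)=\chi(-1)\,\frac{\eps(\frac12,\pi\otimes\chi,\psi)}{\eps(\frac12,\pi,\psi)} .
\end{equation}
We write $\eps_j(\chi)$ for this number when $\pi=\pi_j$.

Through $\ka$ and $\ka'$, a vector $f\in V$ gives two functions of $y=(y_1,y_2,y_3)$. For $R\geq1$ put
$$P_Rf=\int_{\p^{-R}}u(x)f\,dx\qquad{\rm and}\qquad P'_Rf=\int_{\p^{-R}}\ub(x)f\,dx .$$
The operator $P_R$ multiplies $\ka f$ by $q^R\one_{\p^R}(y_1+y_2+y_3)$, and $P'_R$ multiplies $\ka'f$ by the same function. Also,
\begin{equation}\label{avg}
\ell(P_Rf)=\ell(P'_Rf)=q^R\ell(f).
\end{equation}

\begin{lemma}\label{ends}
Suppose that $L(s,\pi_j)=1$ for all $j$, and that $n_1\leq n_2=n_3=n$. If
$f=\ga^{-i_1}v_1\otimes\ga^{-i_2}v_2\otimes\ga^{-i_3}v_3$ is a test vector, then $i_2=i_3$ and $0\leq i_1-i_2\leq n-n_1$.
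\end{lemma}

{\it Proof} : we have $\val y_j=i_j$ on the support of $\ka f$, and $\val y_j=-i_j-n_j$ on that of $\ka'f$.
By (\ref{avg}), the sum $y_1+y_2+y_3$ takes arbitrarily small values on both supports. So the minimum of the $i_j$'s
is attained at least twice, and so is the maximum of the $i_j+n_j$. If $i_2<i_3$, this forces $i_1=i_2$ and $i_1+n_1=i_3+n$, which contradicts $n_1\leq n$.
By symmetry $i_2=i_3$. It follows that $i_1\geq i_2$ and $i_1+n_1\leq i_2+n$. $\hfill\Box$

\subsection{From matrix coefficients to Jacobi sums}

In this section the $\pi_j$'s are tempered. In the coordinates $g=\ub(x')a(y)u(x)$ on the open cell of $Z\backslash G$, one has
$dg=\frac{\zeta(2)}{\zeta(1)}|y|\,dx'\,\dx y\,dx$. If $f$ is fixed by $a(\OF^\times)$, dominated convergence gives
\begin{equation}\label{bruhat}
I(f)=\frac{\zeta(2)}{\zeta(1)}\lim_{R\to\infty}\ \sum_{l\in\Z}q^{-l}\,\langle\ga^lP_Rf,P'_Rf\rangle .
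\end{equation}
The group $a(\OF^\times)^3$ acts unitarily on $V$ and commutes with $\ga$, so the inner products may be computed one eigenspace at a time.
Both $P_Rf$ and $P'_Rf$ are fixed by the diagonal subgroup. The relevant eigenspaces are therefore indexed by the triples
$\chi=(\chi_1,\chi_2,\chi_3)\in\X^3$ with $\chi_1\chi_2\chi_3=1$. Write $\chi(y)=\prod\chi_j(y_j)$. The {\it $\chi$-component} of a vector is its
component with eigencharacter $\chi^{-1}$. It transforms like $\chi(y)^{-1}$ in the model $\ka$, and like $\chi(y)$ in the model $\ka'$.

For $i\geq0$, put $S_i=\PF^i\OF^\times\times\OF^\times\times\OF^\times$. For a compact open subset $D$ of $\PF^i\OF^\times$, put
$$J_D(\chi)=\int_{t\in D,\ 1+t\in\OF^\times}\chi_1(t)\,\chi_2(1+t)\,\dx t ,$$
and write $J_i$ when $D=\PF^i\OF^\times$. For $y\in S_i$ we have the Fourier expansion
\begin{equation}\label{fourier}
q^R\one_{\p^R}(y_1+y_2+y_3)\,\one_D(y_1/y_3)=\zeta(1)\sum_{c(\chi_2)\leq R}\chi_2(-1)\,J_D(\chi)\,\chi(y)^{-1}.
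\end{equation}
Indeed, to compute a coefficient one may set $y_3=1$ and $y_1=t$. Then $y_2$ runs through $-(1+t)U^R$, which has volume $\zeta(1)q^{-R}$.

The next lemma is a standard property of Jacobi sums; compare Section 2 of \cite{H2}.

\begin{lemma}\label{jacobi}
(a) If $i\geq1$ and $J_i(\chi)\neq0$, then $\chi_1=1$ or $c(\chi_1)\leq c(\chi_2)-i$.

(b) If $i\geq0$ and $J_i(\chi)\neq0$, then $c(\chi_2)\leq i+\max(c(\chi_1),1)$.

(c) If $D$ and $D'$ are distinct residue classes other than $0$ and $-1$, and $J_D(\chi)J_{D'}(\chi)\neq0$, then $\chi_1$ and $\chi_2$ lie in $\X_1$.
\end{lemma}

{\it Proof} : (a) The function $\chi_2(1+t)$ on $\PF^i\OF^\times$ is invariant under multiplication of $t$ by $U^r$, with $r=\max(c(\chi_2)-i,0)$.
So $\chi_1$ must be trivial on $U^r$.

(b) Put $r=i+\max(c(\chi_1),1)$. The domain, the measure and $\chi_1(t)$ are unchanged when $1+t$ is multiplied by an element of $U^r$.
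So $\chi_2$ must be trivial on $U^r$.

(c) Suppose that $r=\max(c(\chi_1),c(\chi_2))\geq2$. For $x\in\OF$ write $\chi_j(1+\PF^{r-1}x)=\psi(\alpha_jx/\PF)$, where $(\alpha_1,\alpha_2)$ is a non-zero
element of $\Fq^2$. The substitution $t\mapsto t+\PF^{r-1}x$ shows that the integral over the class of $t$ vanishes unless
$\alpha_1(1+t)+\alpha_2t=0$ in $\Fq$. This equation has at most one solution. $\hfill\Box$

\begin{lemma}\label{formula}
Let the $\pi_j$'s have type (S), with $n_2=n_3=n$, and let $i,i'\geq0$ satisfy $i+i'=n-n_1$. Let $f\in V$ be such that
$\ka f$ and $\ka'f$ are the characteristic functions of
$$\{y\in S_i\ \vert\ y_1/y_3\in D\}\qquad{\rm and}\qquad\{y\in\PF^{-n}S_{i'}\ \vert\ y_1/y_3\in D'\}.$$
Suppose that $J_D(\chi)J_{D'}(\chi)=0$ unless $2c(\chi_j)<n_j$ for all $j$. Then
$$I(f)=\zeta(1)\zeta(2)\,q^{-n}\sum_\chi J_D(\chi)J_{D'}(\chi)\,\eps_1(\chi_1)\eps_2(\chi_2)\eps_3(\chi_3).$$
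\end{lemma}

{\it Proof} : define unit vectors $e_\chi$ and $e'_\chi$ by $\ka e_\chi=\chi^{-1}\one_{S_i}$ and $\ka'e'_\chi=\chi\one_{\PF^{-n}S_{i'}}$.
Apply (\ref{fourier}) to $P_Rf$, and its complex conjugate, with $R+n$ in place of $R$, to $P'_Rf$. The $\chi$-components of these two vectors are
$$\zeta(1)\chi_2(-1)J_D(\chi)\,e_\chi\qquad{\rm and}\qquad\zeta(1)q^{-n}\chi_2(-1)\overline{J_{D'}(\chi)}\,e'_\chi$$
if $c(\chi_2)\leq R$, and the first is zero otherwise. For the finitely many $\chi$ that contribute, (\ref{twist}) and (\ref{dual}) give
$e_\chi=\prod_j\eps_j(\chi_j)\,e'_\chi$. Finally $\langle\ga^le_\chi,e_\chi\rangle=0$ for $l\neq0$, because the supports are disjoint.
Now use (\ref{bruhat}). $\hfill\Box$

\section{When one conductor exceeds the other two}

We prove Theorem \ref{unequal}. If $n_3=1$, it is Theorem \ref{nyssen}. So assume that $n=n_3\geq2$.
Since $c(\om_3)\leq\max(n_1,n_2)<n$, we have $L(s,\pi_3)=1$. Put $v_1^*=\ga^{n_1-n}v_1$.

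\subsection{The tempered case}\label{tempered}

On the support of $\ka f$ we have $y_1\in\p$ and $y_3\in\OF^\times$. So $\ka P_Rf$ is supported in the union of the $S_i$ with $i\geq1$.
By (\ref{fourier}) and Lemma \ref{jacobi}(a), its $\chi$-component vanishes unless
$$\chi_1=1\quad{\rm or}\quad c(\chi_1)<c(\chi_2).$$
On the support of $\ka'f$ we have $\PF^ny_2\in\p$ and $\PF^ny_3\in\OF^\times$. The same argument, with the indices $1$ and $2$ exchanged, shows that
the $\chi$-component of $P'_Rf$ vanishes unless
$$\chi_2=1\quad{\rm or}\quad c(\chi_2)<c(\chi_1).$$
Only the trivial $\chi$ satisfies both conditions. As $J_i(1)=1$ for $i\geq1$, the corresponding components are
$$\zeta(1)\,v_1^*\otimes e_2\otimes v_3\qquad{\rm and}\qquad\zeta(1)q^{-n}\,e_1\otimes v_2\otimes v_3,$$
where $\ka e_2=\one_{\OF^\times}$ and $\ka'e_1=\one_{\PF^{-n}\OF^\times}$. The number $\langle\ga^lv_3,v_3\rangle$ is $1$ for $l=0$ and $0$ otherwise.
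The model $\ka'$ gives $\langle v_1^*,e_1\rangle=1$, and the model $\ka$ gives $\langle e_2,v_2\rangle=1$. So (\ref{bruhat}) yields
$$I(f)=\zeta(1)\zeta(2)q^{-n},$$
which is (iii). For the other two assertions we separate two cases, as in \cite{N}.

\subsection{The simple case}\label{simple}

Suppose that $V_j\subset\Ind(\mu_j,\mu'_j)$ with $\mu_1\mu_2\mu_3=|\cdot|^{-1/2}$. Then $\mu'_1\mu'_2\mu'_3=|\cdot|^{1/2}$, a product of three
functions $\phi_j\in V_j$ is a density on ${\mathbb P}^1(F)$, and
$$\ell_0(\phi_1\otimes\phi_2\otimes\phi_3)=\int_F(\phi_1\phi_2\phi_3)(\ub(x))\,dx$$
is an invariant form. Put $a_j=c(\mu_j)$ and $b_j=c(\mu'_j)$. We have
$$a_3\leq\max(a_1,a_2),\qquad b_3\leq\max(b_1,b_2),\qquad a_3+b_3=n>\max(a_1+b_1,a_2+b_2).$$
Hence $a_1-a_2$ and $b_1-b_2$ are non-zero and have opposite signs. Assume first that $a_1>a_2$. Then
$$a_3=a_1\geq1\qquad{\rm and}\qquad b_3=b_2>b_1 .$$
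In particular $a_j+b_j\geq1$, so that $n_j=a_j+b_j$, for all $j$. By \cite{C1} (see also Section 2 of \cite{DN}), $v_j(\ub(x))$ is non-zero exactly when
$$\val x=b_j\ \ {\rm if}\ a_jb_j\neq0,\qquad\val x\geq b_j\ \ {\rm if}\ a_j=0,\qquad\val x\leq0\ \ {\rm if}\ b_j=0 .$$
Applying $\ga^{-i}$ shifts these valuations by $i$.

So $v_3(\ub(x))$ is supported on $\val x=b_3$. There $v_2$ does not vanish, and neither does $v_1^*$, because $n-n_1=b_3-b_1$.
The product $v_1^*v_2v_3$ is invariant under $a(\OF^\times)$ on both sides, hence constant on this set. Thus $\ell_0(f)\neq0$, and we may take $\ell=\ell_0$.
On the other hand $v_1(\ub(x))=0$ for $\val x>b_1$, so $\ell(f')=0$.

If $a_1<a_2$, we get $\ell(f)=0$ and $\ell(f')\neq0$ by symmetry. This proves (i) and (ii) in the present case.

\bigskip
\noindent{\bf NB :} the exception does occur. For a ramified character $\mu$, take $\pi_1=\Ind(|\cdot|^{-1/2},\mu)$,
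$\pi_2=\Ind(\mu,|\cdot|^{1/2})$ and $\pi_3=\Ind(\mu^{-1},\mu^{-1})$.

\subsection{The other case}

Suppose that no product of three exponents equals $|\cdot|^{-1/2}$. We must show that $f$ is a test vector.
After an unramified twist, the $\om_j$'s are unitary. Write each principal series of the triple as
$\Ind(\nu_j|\cdot|^{s_j},\nu'_j|\cdot|^{-s_j})$ with $\nu_j,\nu'_j$ unitary, and let $s=(s_j)$ vary. Call $s^0$ the given value.
We realise the representations $\pi_s$ of this family on one $K$-module $V$, and their contragredients on one $K$-module $\widetilde V$.
The new lines do not depend on $s$. For imaginary $s$ the triple is tempered, and we put
$$I_s(h,\tilde h)=\int_{Z\backslash G}\tilde h(\pi_s(g)h)\,dg\qquad(h\in V,\ \tilde h\in\widetilde V).$$

Let us continue $I_s$ to $s^0$. Choose a principal congruence subgroup $K'\neq K$ such that $K'^3$ fixes $h$ and $\tilde h$, and write $e_K$, $e_{K'}$ for the averaging operators.
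Let $T_j$ be the operator $e_{K'}\ga$ on $V_j^{K'}$. It commutes with $a(\OF^\times)$, and $T_j^r=e_{K'}\ga^r$.
By Jacquet's lemma (Section 4.1 of \cite{C3}), the part of $V_j^{K'}$ on which $T_j$ is invertible embeds in the Jacquet module, where $T_j$ becomes $\ga$.
The eigencharacters of $a(F^\times)$ on the Jacquet module are the $\mu_j|\cdot|^{1/2}$, with $\mu_j$ an exponent.

Let $T$ be the restriction of $T_1\otimes T_2\otimes T_3$ to the vectors fixed by $K'^3$ and by the diagonal $a(\OF^\times)$. This space is finite dimensional and
independent of $s$, and $T$ is holomorphic in $s$. The non-zero eigenvalues of $qT$ have the form $q^{-1/2}\mu_1\mu_2\mu_3(\PF)$, with $\mu_1\mu_2\mu_3$ unramified.
Since $Z\backslash ZK\ga^rK$ has volume $(q+1)q^{r-1}$ for $r\geq1$, the Cartan decomposition gives
$$I_s(h,\tilde h)=\tilde h\Bigl(e_K\bigl[(1+q^{-1})(1-qT)^{-1}-q^{-1}\bigr]e_Kh\Bigr).$$
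This is meromorphic in $s$. By our hypothesis $1-qT$ is invertible at $s^0$, so $I_s$ is holomorphic there. By analytic continuation,
$h\mapsto I_{s^0}(h,\tilde h)$ is a $G$-invariant linear form.

Let $\tilde v_j\in\widetilde V_j$ be the linear form given by orthogonal projection on $v_j$, for the $K$-invariant inner product of the compact model
(or for the $G$-invariant one, if $\pi_j$ is a discrete series). It is independent of $s$, and $\tilde v_j(v_j)=1$.
Put $\tilde f=\ga^{n_1-n}\tilde v_1\otimes\tilde v_2\otimes\tilde v_3$. Both $f$ and $\tilde f$ vary holomorphically with $s$ in finite dimensional spaces.
For imaginary $s$, Section \ref{tempered} gives
$$I_s(f,\tilde f)=\zeta(1)\zeta(2)q^{-n}\,N_1^{-1}N_2^{-1},$$
where $N_j$ is the squared norm of the new vector of $\pi_j$, normalised as in Section \ref{nv}. If $\pi_j$ is ramified, $N_j$ is a constant, equal to $1$, $\zeta(1)$ or $\zeta(2)$.
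If $\pi_j$ is unramified, $N_j^{-1}=\zeta(2)/L(1,\pi_j\times\widetilde\pi_j)$, which is entire in $s$ and vanishes only where $\pi_j$ is reducible.
Hence $I_{s^0}(f,\tilde f)\neq0$, and $f$ is a test vector. This ends the proof of Theorem \ref{unequal}.

\section{Going through the Rankin-Selberg functional equation}

In this section $\pi_2$ and $\pi_3$ are tempered, of type (S) and of conductor $n$. Put $\om=\om_2\om_3$ and $e=\max(c(\om),1)$.
For $0\leq r<n/2$ put
$$M_r=\frac1{|\X_r|}\sum_{\chi\in\X_r}\eps_2(\chi)\,\eps_3(\chi^{-1}),$$
so that $M_0=1$.

\subsection{From the averages $M_r$ to the conductor $c$}\label{RS}

For trivial central characters, Hu, Michel and Nelson showed that averages of this kind detect $c$ (Section 5 of \cite{HMN}).
We obtain an exact statement, for any central characters, by comparing degrees in the functional equation. The idea of using this equation to evaluate
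local integrals of new vectors is taken from \cite{NPS}. We first need the support of the new vector; compare \cite{H2}.

\begin{lemma}\label{support}
Let $\pi$ have type (S) and conductor $n$. On the support of $\ka(\ub(x)v)$ one has
$$\val y\geq\min(2\val x-n,\,0),$$
with equality if $2\val x\neq n$ or if $\pi$ is minimal supercuspidal.
\end{lemma}

{\it Proof} : the function $\ka'(\ub(x)v)$ is the restriction of $\psi(xy)$ to $\PF^{-n}\OF^\times$. It is a combination of characters $\chi$ with
$c(\chi)\leq\max(n-\val x,0)$, and with $c(\chi)=n-\val x$ if this number is at least $2$. In the cases where equality is claimed, these characters satisfy
$L(s,\pi\otimes\chi)=1$ and $c(\pi\otimes\chi)=n'$, where $n'=\max(n,2n-2\val x)$. By (\ref{dual}), $\ub(x)v$ is then a combination of vectors $\ga^{n'-n}v^\chi$.
In the model $\ka$ these are supported on $\val y=n-n'$.

If $2\val x=n$ and $b\in\OF$, the matrix
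$\ub(-x)u(b)\ub(x)=\left(\begin{smallmatrix}1+bx&b\\-bx^2&1-bx\end{smallmatrix}\right)$ fixes $v$, because the central character is trivial on $1-bx$.
So $\ub(x)v$ is fixed by $u(\OF)$, and its Kirillov function is supported in $\OF$. $\hfill\Box$

\bigskip
Put $X=q^{-s}$. For a Schwartz function $\Phi$ on $F^2$, the Rankin-Selberg integral of $v_2,v_3$ and its dual are, in the coordinates $g=z\,a(y)\ub(x)$,
\begin{align*}
\Psi(\Phi)&=\iiint\Phi(zx,z)\,\om(z)|z|^{2s}\,\ka(\ub(x)v_2)(y)\,\ka(\ub(x)v_3)(-y)\,|y|^{s-1}\,\dx z\,\dx y\,dx,\\
\Psi'(\Phi)&=\iiint\Phi(zx,z)\,\om(z)^{-1}|z|^{2-2s}\,\ka'(u(-x)v_2)(y)\,\ka'(u(-x)v_3)(-y)\,|y|^{-s}\,\dx z\,\dx y\,dx .
\end{align*}
Write $L(s)=L(s,\pi_2\times\pi_3)$ and $\widetilde L(s)=L(s,\widetilde\pi_2\times\widetilde\pi_3)$. By Theorem 2.7 of \cite{JPSS},
$\Psi(\Phi)/L(s)$ is a Laurent polynomial in $X$, and
$$\Psi'(\widehat\Phi)=C_0\,X^c\,\frac{\widetilde L(1-s)}{L(s)}\,\Psi(\Phi).$$
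Here $\widehat\Phi$ is the Fourier transform in each variable, and $C_0\neq0$ depends neither on $s$ nor on $\Phi$.
By temperedness, $L(s)$ and $\widetilde L(1-s)$ have no common pole.

Let $\varphi$ be the function on $F$ with $\widehat\varphi=\om\one_{\OF^\times}$. It is supported in $\p^{-e}$. Put $\Phi_r=\one_{\p^r}\otimes\varphi$ and $\Psi_r=\Psi(\Phi_r)$.

\begin{lemma}\label{FE}
For $0\leq r<n/2$ one has $\Psi_r=M_r\Psi_0$, and
$$\Psi_0=C_0^{-1}X^{n-c}\,L(s)/\widetilde L(1-s).$$
\end{lemma}

{\it Proof} : we have $\widehat\Phi_r=q^{-r}\one_{\p^{-r}}\otimes\om\one_{\OF^\times}$. In $\Psi'(\widehat\Phi_r)$, the integrals over $z$ and $x$ therefore replace
$v_2\otimes v_3$ by its average under $u(\p^{-r})$. In the model $\ka$, this average is the characteristic function of the pairs of units with
$-y_2/y_3\in U^r$. So it equals
$$\frac1{|\X_r|}\sum_{\chi\in\X_r}\chi(-1)\,v_2^\chi\otimes v_3^{\chi^{-1}} .$$
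By (\ref{twist}) and (\ref{dual}) we get $\Psi'(\widehat\Phi_r)=M_rX^n$. Now apply the functional equation. $\hfill\Box$

\begin{lemma}\label{jump}
For $0\leq r<n/2-e$, the difference $M_r-M_{r+1}$ is $1$ if $c=2n-2r$, and $0$ otherwise.
If $c>n+2e$, then $c=2n-2r$ for an integer $r$ in this range.
\end{lemma}

{\it Proof} : expand $\Psi(\Phi)$ as a Laurent series in $X$. By Lemma \ref{support}, a point $(x,y,z)$ contributes in degree
$$2\val z+\val y\geq\min\bigl(2\val(zx)-n,\ 2\val z\bigr),$$
with equality if the two numbers on the right are different. For $\Phi_0$ we have $2\val z\geq-2e$. Hence the terms of $\Psi_0$ of degree less than $-2e$ come from the
sets $\val(zx)=r$ with $0\leq r<n/2-e$. Such a set gives the term of degree $2r-n$, and this term is
$$\Psi_r-\Psi_{r+1}=(M_r-M_{r+1})\,\Psi_0 .$$

Suppose that $M_r\neq M_{r+1}$. Then $\Psi_0$ is a monomial of degree $2r-n$, so it is equal to this term, and $M_r-M_{r+1}=1$.
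By Lemma \ref{FE} we also get $L=\widetilde L=1$ and $n-c=2r-n$.

Conversely, suppose that $c>n+2e$. By Lemma \ref{FE}, the series $\Psi_0$ starts in degree at most $n-c<-2e$. So $M_r\neq M_{r+1}$ for some $r$ in the range,
and we have just seen that $c=2n-2r$ for this $r$. $\hfill\Box$

\subsection{Test vectors away from the centre}

We prove Theorem \ref{off}. Since $\om=\om_1^{-1}$ and $\pi_1$ has type (S), we have $2e\leq n_1$. By Lemma \ref{ends}, it is enough to consider the $f_i$ for which
$i$ and $i'=n-n_1-i$ are non-negative and different. The functions $\ka f_i$ and $\ka'f_i$ are the characteristic functions of $S_i$ and $\PF^{-n}S_{i'}$.
Put $r=\min(i,i')$ and $r'=\max(i,i')$. Then
$$r<(n-n_1)/2\leq n/2-e .$$

Suppose that $J_r(\chi)J_{r'}(\chi)\neq0$. If $\chi_1\neq1$, Lemma \ref{jacobi} gives $c(\chi_1)+r'\leq c(\chi_2)\leq c(\chi_1)+r$, which is impossible.
So $\chi_1=1$, and $c(\chi_2)\leq r+1<n/2$. In particular Lemma \ref{formula} applies.

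For $\chi_1=1$ and $c(\chi_2)\leq r+1\leq r'$, we have $J_{r'}(\chi)=1$ and
$$J_r(\chi)=q^r\int_{U^r\setminus U^{r+1}}\chi_2(y)\,\dx y
=q^r\Bigl(\frac{\one_{\X_r}(\chi_2)}{|\X_r|}-\frac{\one_{\X_{r+1}}(\chi_2)}{|\X_{r+1}|}\Bigr).$$
Therefore
$$I(f_i)=\zeta(1)\zeta(2)\,q^{r-n}\,(M_r-M_{r+1}).$$
By Lemma \ref{jump}, this is $\zeta(1)\zeta(2)q^{-c/2}$ if $r=n-c/2$, and $0$ otherwise. The same lemma shows that $n-c/2$ is an integer of $[0,(n-n_1)/2)$ if and only if
$c>n+n_1$. Theorem \ref{off} follows.

\subsection{When $\pi_1$ is unramified or special}

We prove Theorem \ref{small}. After an unramified twist of the triple, $\pi_2$ and $\pi_3$ are unitary and $\om=1$. We can also arrange that $\pi_3=\widetilde\pi_2$
if $\pi_3$ is an unramified twist of $\widetilde\pi_2$. Recall that the poles of $L(s)$ are the $s$ with $\pi_3\otimes|\cdot|^s\simeq\widetilde\pi_2$.

Put $N(x,z)=\max(q^n|x|^2,|z|^2)$. As equality always holds in Lemma \ref{support},
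\begin{equation}\label{radial}
\Psi(\Phi)=\zeta(1)\iint_{F^2}\Phi(x,z)\,\beta(x/z)\,N(x,z)^{s-1}\,dx\,dz,
\end{equation}
where $\beta(x)=\int\ka(\ub(x)v_2)(y)\,\ka(\ub(x)v_3)(-y)\,\dx y$. Put $Z_r=\Psi(\one_{\p^r}\otimes\one_\OF)$. Here $\varphi=\one_\OF-q^{-1}\one_{\p^{-1}}$, so that
\begin{equation}\label{rec}
\Psi_r=Z_r-q^{-1}X^{-2}Z_{r+1}.
\end{equation}

The space $V_1$ lies in $\Ind(|\cdot|^{s-1/2},|\cdot|^{1/2-s})$ for some $s$ with $\Re(s)\geq1/2$. For $\phi$ in this induced space, consider the invariant form
$$\ell_0(\phi\otimes v'\otimes v'')=\int_{Zu(F)\backslash G}\phi(g)\,W_{v'}(g)\,W_{v''}(a(-1)g)\,dg ,$$
whose integrand has compact support. Let $\phi_0$ be the spherical vector
$$\phi_0(g)=|\det g|^s\int\one_{\OF\times\OF}((0,z)g)\,|z|^{2s}\,\dx z .$$
At this value of $s$,
\begin{equation}\label{values}
\ell_0(\ga^{-r}\phi_0\otimes v_2\otimes v_3)=X^{-r}Z_r .
\end{equation}
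If $\pi_1$ is unramified, its new line is spanned by $\phi_0$. If $\pi_1=\St\otimes\eta$, then $\eta(\PF)=\pm1$ and $V_1$ is the kernel of the map from the induced space onto
$\eta\circ\det$. Its new line is then spanned by $\phi_0-\eta(\PF)\ga^{-1}\phi_0$.

\bigskip
{\it First case} : $\pi_3\neq\widetilde\pi_2$. Then $L=1$, and the $Z_r$ are Laurent polynomials. By homogeneity, the integral of $\beta(x/z)N^{s-1}$ over the set $N=q^{-l}$
has the form $A_lX^l$, with $A_{l+2}=A_l$. Since $\p^m\times\OF$ is the set $N\leq q^{n-2m}$, the coefficients of $Z_m$ are periodic from degree $2m-n$ on, and zero before. Hence $Z_m=0$.

As $\Psi_0\neq0$, equation (\ref{rec}) shows that $Z_0$ and $Z_1$ are not both zero. So there is an integer $d$, with $0\leq d<m$, such that $Z_d\neq0$ and $Z_{d+1}=0$.
By (\ref{rec}) and Lemma \ref{FE}, $Z_d=M_d\Psi_0$ is a monomial of degree $n-c$. By (\ref{radial}), $Z_d=Z_d-Z_{d+1}$ has degree $2d-n$. Thus $c=2n-2d\geq n+2$.
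A non-zero monomial vanishes at no $s$, so (\ref{values}) gives $\ell_0(f_d)\neq0$ for both kinds of $\pi_1$.

\bigskip
{\it Second case} : $\pi_3=\widetilde\pi_2$. The pairing $\int\ka v'(y)\,\ka v''(-y)\,\dx y$ is then $G$-invariant, so $\beta=1$. From (\ref{radial}) we find
\begin{align*}
Z_m&=\frac{q^{-m}(1+q^{-1})}{1-X^2}, & Z_{m+1}&=Z_m-q^{-m} &&\hbox{if $n$ is even,}\\
Z_m&=\frac{q^{-m-1}X^{-1}}{1-X}, & Z_{m+1}&=XZ_m &&\hbox{if $n$ is odd.}
\end{align*}
Since $\int\varphi=0$, the $x$ with $\val x<m$ contribute nothing to (\ref{radial}) for $\Phi_0$, and $\Psi_0=\Psi_m$. By (\ref{rec}), $\Psi_0$ is a constant multiple of
$\zeta(2s)/\zeta(2-2s)$ if $n$ is even, and of $X^{-1}\zeta(s)/\zeta(1-s)$ if $n$ is odd. Lemma \ref{FE} gives $c=n$ and $L(s)=\zeta(2s)$ in the first situation,
and $c=n+1$ in the second. In both, $n-c/2=m$.

If $\pi_1$ is unramified, (\ref{values}) shows that $\ell_0(f_m)\neq0$. Suppose that $\pi_1=\St\otimes\eta$. Its Jacquet-Langlands transfer is the character $\eta$ of the reduced norm.
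Since $\ell\neq0$, Theorem \ref{prasad} gives $\pi_2\otimes\eta\not\simeq\pi_2$. So $\eta(\PF)=-1$ and $L(s)$ has no pole at $X=-1$, which means that $n$ is odd.
Then $c=n+n_1$, and $\ell_0(f_m)$ is a non-zero multiple of
$$X^{-m}Z_m+X^{-m-1}Z_{m+1}=2X^{-m}Z_m\neq0 .$$
This ends the proof of Theorem \ref{small}.

\section{Going to the centre}

\subsection{From the tree to a twist}

Identify the standard apartment of the tree of $G$ with the real line, the integer $i$ being the vertex fixed by $\ga^{-i}K\ga^i$.
We recall the Kirillov description of the inducing space of a supercuspidal representation, which goes back to \cite{C2}.
Such spaces were first used to study trilinear forms in \cite{P1}.

Let $\pi$ be minimal supercuspidal of conductor $n$ and central character $\om$. Let $\rho$ be the span of the $v^\chi$ with $\chi\in\X_m$, where $m=\lfloor n/2\rfloor$.
Then $\ka\rho$ is the space of functions on $\OF^\times/U^m$. By (\ref{twist}) and (\ref{dual}), $\ka'\rho$ is the space of functions on $\PF^{-n}\OF^\times/U^m$.
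So $\rho$ is stable under $Z$, $a(\OF^\times)$ and $u(\p^{-m})$. It is also stable under $w_n$, because $c(\om)\leq m$ and
\begin{equation}\label{AL}
\ka(w_nv')(y)=C^{-1}\om(y)\,\ka'v'(\PF^{-n}y).
\end{equation}
These elements generate the stabiliser ${\mathcal K}$ of the point $n/2$. For a point $x=g\cdot(n/2)$ of the tree, the space $\rho(x)=g\rho$ is therefore well defined.
By irreducibility, the spaces $\rho(x)$ span $\pi$.

Now let the $\pi_j$'s be minimal supercuspidal, with $n_1\leq n_2=n_3=n$.

\begin{lemma}\label{tree}
If $\ell$ is non-zero on $\rho_1(x_1)\otimes\rho_2(x_2)\otimes\rho_3(x_3)$, then $x_2=x_3$.
\end{lemma}

{\it Proof} : using the action of $G$, put $x_2$ and $x_3$ on the standard apartment, say $x_j=i_j+n/2$.
The space $V_1$ is spanned by the vectors $\ga^{-i_1}v_1^{\chi_1}$, with $i_1\in\Z$ and $\chi_1\in\X$. So there is a test vector
$$\ga^{-i_1}v_1^{\chi_1}\otimes\ga^{-i_2}v_2^{\chi_2}\otimes\ga^{-i_3}v_3^{\chi_3}\qquad{\rm with}\quad\chi_2,\chi_3\in\X_m .$$
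Invariance under $a(\OF^\times)$ forces $\chi_1\chi_2\chi_3=1$. Hence $\chi_1\in\X_m$ and $c(\pi_1\otimes\chi_1)\leq n$.
Lemma \ref{ends}, applied to the triple twisted by the $\chi_j$'s, gives $i_2=i_3$. $\hfill\Box$

\bigskip
We prove Theorem \ref{centre}. Choose points $x_j$ as in Lemma \ref{tree}. The group ${\mathcal K}$ is transitive on the ends of the tree, so we may assume that
$x_2=x_3=n/2$, and that $x_1=i+n_1/2$ lies on the standard apartment with $x_1\leq n/2$. Put $m_1=\lfloor n_1/2\rfloor$, and let $H$ be the group generated by
$a(\OF^\times)$ and $u(\p^{-i-m_1})$. As $i+m_1\leq m$, it preserves $\rho_2$ and $\rho_3$.

The group $H$ acts irreducibly on $\rho_1(x_1)$, the space of functions on $\PF^i\OF^\times/U^{m_1}$. Indeed $u(\p^{-i-m_1})$ acts on the characteristic functions of the cosets by distinct
characters, and $a(\OF^\times)$ permutes the cosets transitively. The vectors $v'\in\rho_1(x_1)$ with $\ell(v'\otimes\rho_2\otimes\rho_3)=0$ form a proper $H$-stable subspace,
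which is therefore zero. In particular it does not contain $\ga^{-i}v_1$. By invariance under $a(\OF^\times)$, there is a $\theta\in\X_m$ such that
$$f^\theta=\ga^{-i}v_1\otimes v_2^\theta\otimes v_3^{\theta^{-1}}$$
is a test vector. The triple $(\pi_1,\pi_2\otimes\theta,\pi_3\otimes\theta^{-1})$ has the same $n_j$'s and the same $c$, and $c\leq n+n_1$. So Theorem \ref{off}(ii) gives $i=(n-n_1)/2=k$.

If $R>k$, then $-y_2/y_3\in U^k$ on the support of $\ka P_Rf^\theta$. For $\eta\in\X_k$ this gives $P_Rf^{\theta\eta}=\eta(-1)P_Rf^\theta$.
By (\ref{avg}), only the class of $\theta$ modulo $\X_k$ matters. This proves (i).

For (ii), twist the triple by unramified characters so that the $\om_j$'s have finite order. Each $\pi_j$ then has a model over $\overline\Q$, which we scale so that it contains $v_j$.
It also contains the $v_j^\chi$, since they are combinations of translates of $v_j$ with algebraic coefficients. Coinvariants commute with extension of scalars, so
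we may assume that all the numbers $\ell(f^\theta)$ are algebraic. By invariance under $a(\OF^\times)$, the value of $\ell$ on the tensor in (ii) is $\sum_hz^h\ell(f^{\theta_h})$.
It is not zero, by (i).

\subsection{Some explicit test vectors}\label{expl}

We prove Theorem \ref{explicit}. We have $v_j[y]=\frac1{q-1}\sum_{\eta\in\X_1}\eta(y)v_j^\eta$. By (\ref{delta}) and (\ref{dual}),
\begin{equation}\label{cut}
\ka'v_j[y]=\one_{-\PF^{-n}\delta_jy^{-1}U^1}.
\end{equation}
For $y\in(\Fq^\times)^3$ put $v[y]=v_1[y_1]\otimes v_2[y_2]\otimes v_3[y_3]$. The number $\ell(v[y])$ depends only on the line through $y$. By (\ref{avg}) and (\ref{cut}), it vanishes unless
$$y_1+y_2+y_3=0\qquad{\rm and}\qquad\frac{\delta_1}{y_1}+\frac{\delta_2}{y_2}+\frac{\delta_3}{y_3}=0 .$$
These equations say that $y$ is proportional to $y(t)=(t,-1-t,1)$, with $Q(t)=0$. Since $v_1\otimes v_2\otimes v_3$ is the sum of all the $v[y]$, we get (i).

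Let $t$ and $t'$ be distinct roots of $Q$. From $Q(0)=\delta_1$ and $Q(-1)=\delta_2$ we obtain
$$tt'=\delta_1/\delta_3\qquad{\rm and}\qquad(1+t)(1+t')=\delta_2/\delta_3 .$$
Let $f[t]$ be the sum of the $v[y]$ with $y_1/y_3=t$. By (\ref{cut}) and Lemma \ref{jacobi}(c), it satisfies the hypotheses of Lemma \ref{formula}, with $i=i'=0$ and
with $D$, $D'$ the residue classes of $t$, $t'$. For $\chi_1,\chi_2\in\X_1$,
$$J_D(\chi)J_{D'}(\chi)=\frac{\chi_1(tt')\,\chi_2\bigl((1+t)(1+t')\bigr)}{(q-1)^2}\qquad{\rm and}\qquad
\prod_j\eps_j(\chi_j)=\chi_1\Bigl(\frac{\delta_3}{\delta_1}\Bigr)\chi_2\Bigl(\frac{\delta_3}{\delta_2}\Bigr).$$
Each of the $(q-1)^2$ terms is thus equal to $(q-1)^{-2}$, and $I(f[t])=\zeta(1)\zeta(2)q^{-n}$. So
$$(q-1)\,\ell(v_1[t]\otimes v_2\otimes v_3[1])=\ell(f[t])\neq0,$$
and likewise $\ell(f[t'])\neq0$. Finally, for any $\eta\in\X_1$,
$$\ell(v_1\otimes v_2^\eta\otimes v_3^{\eta^{-1}})=\eta(-1-t)^{-1}\ell(f[t])+\eta(-1-t')^{-1}\ell(f[t']).$$
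A generator of $\X_1$ separates $1+t$ from $1+t'$, so this cannot vanish both for the trivial character and for a generator. This proves (ii).

\subsection{Why the twist is needed}

We prove Theorem \ref{nogo}. Dimitrov and Nyssen noticed in \cite{DN} that an Atkin-Lehner sign can force $\ell(v_1\otimes v_2\otimes v_3)$ to vanish.
We build triples which have this sign and for which $\ell\neq0$.

For $x\in\Fq$ write $\psi_0(x)=\psi(x/\PF)$. Let $\pi$ have conductor $3$ and trivial central character, and let $\delta$ be as in (\ref{delta}). Its space $\rho$ has the basis $v[y]$, $y\in\Fq^\times$.
By (\ref{AL}) and (\ref{cut}), there is a sign $\sigma$ such that, for $x\in\OF$ and $\lambda\in\OF^\times$,
\begin{align*}
u(x/\PF)v[y]&=\psi_0(xy)v[y], & a(\lambda)v[y]&=v[y/\lambda],\\
\ub(\PF^2x)v[y]&=\psi_0(-x\delta/y)v[y], & w_3v[y]&=\sigma\,v[-\delta/y].
\end{align*}
Every pair $(\delta,\sigma)$ occurs: these formulas define a representation of ${\mathcal K}/Z$ whose compact induction is a simple supercuspidal
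representation, of conductor $3$ (see \cite{KL}).

Choose $\lambda\in\Fq^\times$ and distinct $t,t'\in\Fq\setminus\{0,-1\}$, which is possible for $q\geq4$. Take a triple with
$$\delta_j=-\lambda\,y_j(t)\,y_j(t')\qquad{\rm and}\qquad\sigma_1\sigma_2\sigma_3=-1 .$$
Then $t$ and $t'$ are the roots of $Q$, so the triple is simple by Theorem \ref{explicit}. By Section \ref{expl}, we can scale $\ell$ so that $\ell(v[y])=1$ on the line through $y(t)$.
Applying $w_3$, we get $\ell(v[y])=-1$ on the line through $y(t')$. The other values are zero. Hence $\ell(v_1\otimes v_2\otimes v_3)=0$, and (i) follows from Lemma \ref{ends}.

Now fix $g_1,g_2,g_3$. By Lemma \ref{tree}, applied to each pair of indices, $\ell(g_1v_1\otimes g_2v_2\otimes g_3v_3)$ vanishes unless the three points $g_j\cdot(3/2)$ coincide.
So we may assume that the $g_j$'s are in ${\mathcal K}$. The new line is preserved by $Z$, $a(\OF^\times)$ and $w_3$. By the Iwahori factorisation, we may therefore assume that
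$g_j=u(b_j/\PF)\ub(\PF^2b'_j)$ with $b_j,b'_j\in\OF$. These reductions do not depend on the triple.

Consider the affine functions $B(t)=\sum_jb_jy_j(t)$ and $B'(t)=\sum_jb'_jy_j(t)$ on $\Fq$, and the Kloosterman sums
$S(\alpha,\alpha')=\sum_{x\in\Fq^\times}\psi_0(\alpha x+\alpha'/x)$. Then
\begin{equation}\label{kl}
\ell(g_1v_1\otimes g_2v_2\otimes g_3v_3)=S\bigl(B(t),\lambda B'(t')\bigr)-S\bigl(B(t'),\lambda B'(t)\bigr).
\end{equation}
Remove from $\Fq\setminus\{0,-1\}$ the zeros of those of $B$ and $B'$ that are not identically zero. At least $q-4$ elements remain, and we take $t$ and $t'$ among them.
If $B$ or $B'$ is identically zero, the two sums in (\ref{kl}) are equal, and we are done.

Otherwise, put $A=B(t)B'(t')$ and $A'=B(t')B'(t)$. The hypothesis on $q$ gives $q-4>p-1$. So we can choose $t\neq t'$ at which $B/B'$ takes the same value modulo
$(p-1)$-th powers. Then $A/A'^p$ is a $(p-1)$-th power, and there is a $\lambda'\in\Fq^\times$ with $\lambda'A=(\lambda'A')^p$.
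Write $\psi_0(x)=\exp(2\pi i\,{\rm Tr}(\tau x)/p)$, with $\tau\in\Fq^\times$. For $\alpha\alpha'\neq0$, the sum $S(\alpha,\alpha')$ depends only on the orbit of
$\tau^2\alpha\alpha'$ under the Frobenius. So (\ref{kl}) vanishes for $\lambda=\lambda'/\tau^2$. This proves (ii).

\subsection{Putting the cases together}

It remains to prove Theorem \ref{all}. Suppose that at most one of the representations is supercuspidal, or that two are supercuspidal and the third is a principal
series with no unramified twist. Then Theorem \ref{dn} applies to a minimal twist of the triple.

Otherwise, number the representations by increasing minimal conductor. Then $\pi_2$ and $\pi_3$ are supercuspidal. Twist the triple, in any way, so that $\pi_1$ and $\pi_2$
are minimal. Now $n_1\leq n_2\leq n_3$, and $\pi_1$ is unramified, an unramified twist of $\St$, or supercuspidal.

If $n_3>n_2$, use Theorem \ref{unequal}. If $n_3=n_2=n$, then $\pi_3$ is minimal as well. Use Theorem \ref{small} if $n_1\leq1$, Theorem \ref{off} if $n_1\geq2$ and $c>n+n_1$,
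and Theorem \ref{centre} if $n_1\geq2$ and $c\leq n+n_1$. Only the last case calls for a further twist.

\begin{thebibliography}{JPSS}

\bibitem[C1]{C1} W. Casselman, {\it On some results of Atkin and Lehner}. Math. Ann. {\bf 201} (1973), 301--314.

\bibitem[C2]{C2} W. Casselman, {\it The restriction of a representation of ${\rm GL}_2(k)$ to ${\rm GL}_2({\mathfrak o})$}. Math. Ann. {\bf 206} (1973), 311--318.

\bibitem[C3]{C3} W. Casselman, {\it Introduction to the theory of admissible representations of $p$-adic reductive groups}. Notes (1995).

\bibitem[DH]{DH} P. Deligne and G. Henniart, {\it Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}. Invent. Math. {\bf 64} (1981), 89--118.

\bibitem[DN]{DN} M. Dimitrov and L. Nyssen, {\it Test vectors for trilinear forms when at least one representation is not supercuspidal}. Manuscripta Math. {\bf 133} (2010), 479--504. arXiv:1005.0724.

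\bibitem[GP]{GP} B. H. Gross and D. Prasad, {\it Test vectors for linear forms}. Math. Ann. {\bf 291} (1991), 343--355.

\bibitem[H1]{H1} Y. Hu, {\it The subconvexity bound for triple product $L$-function in level aspect}. arXiv:1404.1636.

\bibitem[H2]{H2} Y. Hu, {\it Triple product formula and mass equidistribution on modular curves of level $N$}. arXiv:1409.8173.

\bibitem[HMN]{HMN} Y. Hu, Ph. Michel and P. Nelson, {\it The subconvexity problem for Rankin-Selberg and triple product $L$-functions}. arXiv:2207.14449.

\bibitem[I]{I} A. Ichino, {\it Trilinear forms and the central values of triple product $L$-functions}. Duke Math. J. {\bf 145} (2008), 281--307.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, {\it Automorphic forms on ${\rm GL}(2)$}. Lecture Notes in Math. {\bf 114}, Springer (1970).

\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, {\it Rankin-Selberg convolutions}. Amer. J. Math. {\bf 105} (1983), 367--464.

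\bibitem[KL]{KL} A. Knightly and C. Li, {\it Simple supercuspidal representations of ${\rm GL}(n)$}. Taiwanese J. Math. {\bf 19} (2015), 995--1029.

\bibitem[NPS]{NPS} P. Nelson, A. Pitale and A. Saha, {\it Bounds for Rankin-Selberg integrals and quantum unique ergodicity for powerful levels}. J. Amer. Math. Soc. {\bf 27} (2014), 147--191.

\bibitem[N]{N} L. Nyssen, {\it Test vectors for trilinear forms, given two unramified representations}. arXiv:0710.4791.

\bibitem[P1]{P1} D. Prasad, {\it Trilinear forms for representations of ${\rm GL}(2)$ and local $\eps$-factors}. Compositio Math. {\bf 75} (1990), 1--46.

\bibitem[P2]{P2} D. Prasad, {\it Relating invariant linear form and local epsilon factors via global methods}. Duke Math. J. {\bf 138} (2007), 233--261.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, {\it Periods and harmonic analysis on spherical varieties}. Ast\'erisque {\bf 396} (2017).

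\bibitem[S]{S} R. Schmidt, {\it Some remarks on local newforms for ${\rm GL}(2)$}. J. Ramanujan Math. Soc. {\bf 17} (2002), 115--147.

\bibitem[T]{T} J. Tunnell, {\it On the local Langlands conjecture for ${\rm GL}(2)$}. Invent. Math. {\bf 46} (1978), 179--200.

\end{thebibliography}

\end{document}
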